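\documentclass[twoside,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}^{(n)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\title{Coformality of spheres via Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emprin and Takeda showed that, in characteristic zero, every sphere is intrinsically coformal for the properad $\Y_\infty$ of pre-Calabi--Yau algebras with vanishing copairing. We give a short proof of their theorem. For $n\geqslant 2$, the double of the loop homology of $S^n$ is a ring of Laurent polynomials. The obstructions to formality are cyclic cocycles on this ring, and divided differences provide an explicit primitive for each of them. For the circle, the obstructions vanish for degree reasons.
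\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent In rational homotopy theory, a simply connected space $X$ is \emph{coformal} when its Quillen model is formal. By a theorem of Saleh \cite{Sal}, this amounts to the formality of the dg algebra $C_*(\Omega X,\QQ)$. If $X$ is a closed oriented manifold of dimension $n\geqslant 1$, Poincar\'e duality extends this algebra to a pre-Calabi--Yau algebra \cite{KTV2}, whose operations have several inputs and several outputs. Its copairing, the operation with no input and two outputs, is zero.

Emprin and Takeda \cite{ET} introduced a properad $\Y_\infty$ governing such structures. They call the pair $(X,[X])$ \emph{intrinsically coformal} when every $\Y$-algebra structure on $H_*(\Omega X)$ compatible with $[X]$ is intrinsically formal. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem~4.2]{ET}.

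\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textit{Over any commutative $\QQ$-algebra $R$, and in every dimension $n\geqslant 1$, the pair $(S^n,[S^n])$ is intrinsically coformal.}
\medskip

\noindent The proof in \cite{ET} is the only earlier one that we know of, and it is the one quoted in \cite{Emp25,Emp26}. It filters the deformation complex by the number of outputs and develops an obstruction theory for two filtrations. It then computes the graded pieces through diagrammatic quasi-isomorphisms with Hochschild chains, symmetrizes the resulting classes up to homotopy, and cancels them by a bracket identity for an explicit pre-Calabi--Yau structure taken from \cite{RTW}.

We avoid all of these steps by treating inputs and outputs alike. A $\Y$-algebra $H$ of finite type has a \emph{double} $B=H\oplus s^{1-n}H^*$. This is an associative algebra, and the deformation complex of $H$ consists of cyclic cochains on $B$. For spheres the double is as simple as one could hope.

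\medskip
\noindent\textbf{Proposition \ref{prop:laurent}.} \textit{For $n\geqslant 2$, the double of any compatible structure on $H_*(\Omega S^n,R)$ is the algebra $R[u,u^{-1}]$, with $|u|=n-1$.}
\medskip

\noindent The cyclic differential $b$ multiplies two neighbouring letters of a cyclic word. Let $h$ be the operator that splits one letter in two, by the divided difference $u^a\mapsto\sum_i u^i\otimes u^{a-i}$.

\medskip
\noindent\textbf{Lemma \ref{lem:homotopy}.} \textit{On a cyclic word of length at least three, $bh+hb$ is multiplication by the total exponent of $u$.}
\medskip

\noindent Every obstruction is supported on words of negative total exponent, so it has a primitive, and the theorem follows. The parity of $n$ plays no role. For $n=1$ no calculation is needed, since the obstructions are operations of positive degree on a module concentrated in degree zero.

\medskip
\noindent Several of the ingredients are known. The description of pre-Calabi--Yau structures by a double goes back to \cite{TZ} and is developed in \cite{IKV,KTV1,LV,Bou}; the bracket on cyclic cochains comes from \cite{Kon,PS}. The divided difference is the basic example of an infinitesimal bialgebra \cite{JR,Agu}, and doubles of such bialgebras were constructed by Aguiar \cite{Agu}. Laurent polynomials appear in a closely related role as the based Rabinowitz loop homology of odd spheres \cite{CO}. The vanishing that Lemma~\ref{lem:homotopy} makes explicit is classical in cyclic homology, see \cite{Bur,Lod}. Section~\ref{sec:rigid} is standard deformation theory, combined with Fresse's endomorphism objects of diagrams \cite{Fre}. Our contribution is the reduction of the theorem to the cyclic cohomology of Laurent polynomials. From \cite{ET} we take only what is needed to state the theorem.

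\medskip
\noindent\textbf{Notation and conventions.} We work over a commutative $\QQ$-algebra $R$, with homological grading and the Koszul sign rule. The suspension $s$ has degree $1$, and $H^*$ is the graded dual of $H$. We fix $n\geqslant 1$ and put $d=n-1$.

\section{Pre-Calabi--Yau algebras and their doubles}

\noindent This section recalls the definitions that enter the theorem, and the translation of operations into cyclic cochains.

\subsection{The necklace Lie algebra}
For a chain complex $A$, put
\[
\g_A= s^{3-n}\prod_{\ell\geqslant 1}\Bigg(\prod_{k_1+\dots+k_\ell+\ell\geqslant 3}
\Hom\Big((sA)^{\otimes k_1}\otimes\dots\otimes (sA)^{\otimes k_\ell},\,(s^{n-2}A)^{\otimes \ell}\Big)\Bigg)^{\Z/\ell}.
\]
A component with $N=k_1+\dots+k_\ell$ inputs is pictured as a vertex in the plane, whose $\ell$ outgoing legs are separated by the $\ell$ blocks of incoming legs. The group $\Z/\ell$ rotates the picture, with Koszul signs. Moving the shifts outside produces the sign $(-1)^{(n-1)(\ell-1)}$ of \cite{KTV1,ET}. The \emph{weight} of a component is $w=N+\ell-2$. If it has degree $k$ in $\g_A$, then the underlying map $A^{\otimes N}\to A^{\otimes\ell}$ has degree
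\begin{equation}\label{eq:degree}
k+w-d(\ell-1).
\end{equation}

The \emph{necklace bracket} $[\phi,\phi']$ is a sum over planar trees with two vertices, labelled $\phi$ and $\phi'$, joined by an edge with either orientation. Each tree contributes the composite along this edge, with its Koszul sign \cite[Section~3]{KTV1}. With the differential $\partial$ induced by that of $A$, this makes $\g_A=\prod_{w\geqslant1}\g_A^{(w)}$ a weight-graded dg Lie algebra. As in any complete dg Lie algebra, the elements of degree zero form a group under the Baker--Campbell--Hausdorff product. It acts on Maurer--Cartan elements by
\[
\lambda\cdot\varphi=e^{\ad_\lambda}(\varphi)-\frac{e^{\ad_\lambda}-\id}{\ad_\lambda}(\partial\lambda).
\]

\begin{definition}
A \emph{$\Y_\infty$-algebra} is a chain complex $A$ with a Maurer--Cartan element $\varphi\in\g_A$. A morphism is a chain map that commutes with all the operations. A \emph{$\Y$-algebra} is a graded module $H$ with a Maurer--Cartan element $\psi$ of weight one. The components of $\psi$ are
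\[
\mu\colon H^{\otimes2}\to H,\qquad \alpha\colon H\to H^{\otimes 2},\qquad \beta\colon R\to H^{\otimes3},
\]
of degrees $0$, $-d$ and $-2d$. It is \emph{rigid} if every Maurer--Cartan element of $\g_H$ with weight one part $\psi$ is gauge equivalent to $\psi$.
\end{definition}

\noindent Thus $\Y_\infty$-algebras are the $n$-pre-Calabi--Yau algebras with vanishing copairing. A properad encoding them is presented in \cite[Section~2]{ET}; we will not need this presentation.

The weight one part of a $\Y_\infty$-structure on $A$ induces a $\Y$-structure on $H_*(A)$. For operations with several outputs this passes through the K\"unneth maps $H_*(A)^{\otimes\ell}\to H_*(A^{\otimes\ell})$, and speaking of the induced structure presupposes that these are isomorphisms. This is automatic over a field. Over $R$ it holds whenever $A$ contracts onto its homology, which is the hypothesis of the transfer theorem used in \cite[Section~3.3]{ET}. In particular it holds for $C_*(\Omega S^n,R)$.

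\begin{definition}
A $\Y$-algebra $(H,\psi)$ is \emph{intrinsically formal} if every $\Y_\infty$-algebra $(A,\varphi)$ with homology $H$ and induced structure $\psi$ is connected to $(H,\psi)$ by a zig-zag of quasi-isomorphisms.
\end{definition}

\subsection{The double}
Let $H$ be non-negatively graded, and free of finite rank in each degree. Put
\[
B=H\oplus s^{-d}H^*,\qquad W=sB=sH\oplus (s^{n-2}H)^*,\qquad C_r=(W^{\otimes r})_{\Z/r}.
\]
Evaluation gives a graded antisymmetric pairing $\langle-,-\rangle$ on $W$, perfect in each degree. The module $C_r$ is spanned by \emph{cyclic words} $sx_1\otimes\dots\otimes sx_r$, and we call $|x_1|+\dots+|x_r|$ the \emph{internal degree} of such a word.

An element $\phi\in\g_H^{(w)}$ defines a linear form $\widetilde\phi$ on $C_{w+2}$. One places the letters of a word around the vertex, feeds those in $sH$ to the inputs, and evaluates those in $(s^{n-2}H)^*$ on the outputs. For a $\Y$-structure $\psi$ on $H$, define $\mm\colon W\otimes W\to W$ and $b\colon C_r\to C_{r-1}$ by
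\[
\langle\mm(x\otimes y),z\rangle=\widetilde\psi(x\otimes y\otimes z),\qquad
b=\big(\mm\otimes\id^{\otimes (r-2)}\big)\circ(1+\tau+\dots+\tau^{r-1}),
\]
where $\tau$ is the rotation of $W^{\otimes r}$. So $b$ applies $\mm$ to each of the $r$ pairs of cyclically adjacent letters and adds the results.

The following dictionary is standard; see \cite[Proposition~2.7]{IKV}, \cite[Section~2]{LV} and \cite[Section~4]{Bou}. We recall the argument, which is valid over $R$.

\begin{proposition}\label{prop:double}\leavevmode
\begin{enumerate}
\item The map $\phi\mapsto\widetilde\phi$ identifies the degree $k$ part of $\g_H^{(w)}$ with the forms on $C_{w+2}$ that are supported in internal degree $-(k+w+d)$ and vanish on words with all letters in $sH$.
\item For homogeneous $\phi$ we have $\widetilde{[\psi,\phi]}=\pm\,\widetilde\phi\circ b$, with a sign that depends only on the degree and weight of $\phi$.
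\item The formula $\mm(sx\otimes sy)=(-1)^{|x|}s(xy)$ defines an associative product of degree zero on $B$. We call this algebra the \emph{double} of $(H,\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $H^{\otimes\ell}$ is free of finite rank in each degree. Hence a map with values in $(s^{n-2}H)^{\otimes\ell}$ is the same as a form with $\ell$ further arguments in $(s^{n-2}H)^*$. Invariance under $\Z/\ell$ becomes cyclic invariance, and every arrangement of letters occurs except the one with $\ell=0$. By \eqref{eq:degree}, the form is supported in internal degree $-\big(k+w-d(\ell-1)\big)-\ell d=-(k+w+d)$. This proves (1).

Since $\psi$ has three legs, a tree contributing to $[\psi,\phi]$ is given by a pair of adjacent legs, which are attached to $\psi$, and an orientation of the inner edge. Let $x,y$ be the letters on these two legs. The two orientations insert in $\widetilde\phi$ the components of $\mm(x\otimes y)$ in $sH$ and in $(s^{n-2}H)^*$. On both sides the signs are those of the Koszul rule in $W$, which gives (2).

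Finally, take $\phi=\psi$. By cyclic invariance the four terms of $\widetilde\psi\circ b$ agree in opposite pairs, so $[\psi,\psi]=0$ reads $2\,\mm\circ(\mm\otimes\id+\id\otimes\mm)=0$. This is associativity. The product has degree zero because $\widetilde\psi$ and the pairing are both supported in internal degree $-d$.
\end{proof}

\subsection{Structures on based loop spaces}\label{subsec:loops}
Let $X$ be a closed connected oriented $n$-manifold, and let $A=C_*(\Omega X,R)$ be the dg algebra of chains on its Moore loop space. The fundamental class determines a class $[\omega_0]\in HH_n(A)$. We use only two of the conditions that a $\Y_\infty$-structure $\varphi$ on $A$ satisfies when it is \emph{compatible} with $[X]$ in the sense of \cite[Section~2.6]{ET}.
\begin{enumerate}
\item[(C1)] The part of $\varphi$ with one output is the product of $A$.
\item[(C2)] The part $\varphi_{(2)}$ with two outputs satisfies $[g(\omega_0)]=1$ in $HH^0(A)$.
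\end{enumerate}
Here $g\colon CH_*(A)\to CH^{n-*}(A)$ is the chain map of contraction with $\varphi_{(2)}$, defined in \cite[Section~2.1]{KTV2}. We need only its component without inputs. On $a_0[a_1|\dots|a_k]$, this component is, up to sign, the product of $a_0$ with the two tensor factors of $\varphi_{(2)}^{k,0}(a_1,\dots,a_k)$, where the superscript records the sizes of the two blocks of inputs.

\begin{definition}
A $\Y$-structure on $H_*(\Omega X,R)$ is \emph{compatible} with $[X]$ if some compatible structure on $A$ induces it. The pair $(X,[X])$ is \emph{intrinsically coformal} if each of these $\Y$-algebras is intrinsically formal.
\end{definition}

\section{From rigidity to formality}\label{sec:rigid}

\noindent We now reduce intrinsic formality to a linear condition. Over a field, the next statement follows from the usual rigidity criterion \cite[Corollary~1.18]{Emp25} and the theory of properadic $\infty$-morphisms \cite{HLV1,HLV2,CV}. We give a direct proof over $R$, following the method of \cite{Fre}, which needs neither $\infty$-morphisms nor transfer formulas.

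\begin{proposition}\label{prop:criterion}
Let $(H,\psi)$ be a $\Y$-algebra that is free in each degree. Suppose that for all $w\geqslant2$, every $\phi\in\g_H^{(w)}$ of degree $-1$ with $[\psi,\phi]=0$ is equal to $[\psi,\lambda]$ for some $\lambda\in\g_H^{(w-1)}$ of degree $0$. Then $(H,\psi)$ is rigid and intrinsically formal.
\end{proposition}

\begin{proof}
Let $\psi+\phi+\cdots$ be a Maurer--Cartan element, where $\phi$ has weight $w\geqslant 2$ and the dots have higher weight. Its equation in weight $w+1$ is $[\psi,\phi]=0$. Write $\phi=[\psi,\lambda]$. Acting by $\lambda$ removes $\phi$ and changes nothing in lower weight. We repeat this for $w=2,3,\dots$. The weights of the gauges tend to infinity, so their product converges, and $\psi$ is rigid.

\medskip
Now let $(A,\varphi)$ induce $(H,\psi)$, and choose a chain map $\iota\colon H\to A$ inducing the identity. Choose also a direct sum $F$ of shifts of the complex $R\xrightarrow{=}R$, with a surjection $(p_F,q_F)\colon F\to A\oplus H$. Put $Z=H\oplus F$ and
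\[
p=(\iota,p_F)\colon Z\to A,\qquad q=(\id,q_F)\colon Z\to H.
\]
For $\ell\geqslant1$ and $N\geqslant0$ the following hold.
\begin{enumerate}
\item[(a)] The map $(p^{\otimes\ell},q^{\otimes\ell})\colon Z^{\otimes\ell}\to A^{\otimes\ell}\oplus H^{\otimes\ell}$ is onto, since $p(\ker q)=A$ and $q(\ker p)=H$.
\item[(b)] The map $q^{\otimes N}$ is a homotopy equivalence of degreewise free complexes. Hence the functor $\Hom(Z^{\otimes N},-)$ preserves surjections and acyclic complexes.
\item[(c)] The complex $K_\ell=\ker p^{\otimes\ell}$ is acyclic, since $\iota^{\otimes\ell}$ induces the K\"unneth isomorphism.
\end{enumerate}
Let $\e\subset\g_A\times\g_Z\times\g_H$ be the dg Lie subalgebra of triples $(x,z,y)$ such that
\[
p^{\otimes\ell}z=x\,p^{\otimes N}\quad\text{and}\quad q^{\otimes\ell}z=y\,q^{\otimes N}
\]
in each component. Taking $\Z/\ell$-invariants is exact, so (a) and (b) show that $\e\to\g_A\times\g_H$ is onto. Moreover, the kernel $\mathfrak{k}$ of $\e\to\g_A$ is acyclic in each weight. Indeed, up to shifts and invariants, its components are the kernels of the maps
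\[
\Hom(Z^{\otimes N},K_\ell)\oplus\Hom(H^{\otimes N},H^{\otimes\ell})\longrightarrow\Hom(Z^{\otimes N},H^{\otimes\ell}),\qquad (z,y)\longmapsto q^{\otimes\ell}z-y\,q^{\otimes N},
\]
and these maps are surjective quasi-isomorphisms by (a), (b) and (c).

We can therefore lift $\varphi$ to a Maurer--Cartan element $\Phi$ of $\e$, one weight at a time. Suppose that the equation is solved in weights less than $w$, and let $\Phi^{(w)}$ be any lift of $\varphi^{(w)}$. Then $\partial\Phi^{(w)}+\frac12\sum_{i+j=w}[\Phi^{(i)},\Phi^{(j)}]$ lies in $\mathfrak{k}$, and it is a cycle by the Jacobi identity. We subtract from $\Phi^{(w)}$ a primitive of it in $\mathfrak{k}$.

Write $\Phi=(\varphi,\zeta,\varphi')$. Since $p$ and $q$ both induce the identity of $H$, the weight one part of $\varphi'$ is $\psi$. By rigidity, $\lambda\cdot\varphi'=\psi$ for some gauge $\lambda$. Lift $(0,\lambda)$ to an element $\Lambda\in\e$ of degree zero. Then $\Lambda\cdot\Phi=(\varphi,\zeta',\psi)$ is a Maurer--Cartan element of $\e$, which means that
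\[
(A,\varphi)\xleftarrow{\ p\ }(Z,\zeta')\xrightarrow{\ q\ }(H,\psi)
\]
are quasi-isomorphisms of $\Y_\infty$-algebras.
\end{proof}

\section{Coformality of spheres}

\noindent In this section we check the hypothesis of Proposition~\ref{prop:criterion} for spheres. Until Theorem~\ref{thm:main} we assume $n\geqslant2$. Then $H=H_*(\Omega S^n,R)$ is the polynomial algebra $R[t]$ with $|t|=d$, by \cite{BS}. Let $\psi=(\mu,\alpha,\beta)$ be a compatible $\Y$-structure on $H$. By (C1), $\mu$ is the product of polynomials. Since $\alpha$ has degree $-d$, we have $\alpha(t)=c\,(1\otimes1)$ for some $c\in R$.

\begin{lemma}\label{lem:unit}
The scalar $c$ is invertible.
\end{lemma}

\begin{proof}
Let $\varphi$ be a compatible structure on $A=C_*(\Omega S^n,R)$ that induces $\psi$, and let $z$ be a cycle representing $t$. The map $R[t]\to A$ sending $t$ to $z$ is a quasi-isomorphism of dg algebras, so it is an isomorphism on Hochschild homology. The normalized Hochschild chains of $R[t]$ in degree $n$ are spanned by $1[t]$, together with $t^2=\frac12[t,t]$ when $n=2$; the latter is a boundary. Thus $[\omega_0]$ is the class of $r\cdot 1[z]$ for some $r\in R$.

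The component without inputs of $g(1[z])$ is, up to sign, the product of the two tensor factors of $\varphi^{1,0}_{(2)}(z)$. Its class in $H_0(A)=R$ is $\pm c$. So (C2) gives $\pm rc=1$.
\end{proof}

\begin{proposition}\label{prop:laurent}
The double $B$ of $(H,\psi)$ is isomorphic, as a graded algebra, to $R[u,u^{-1}]$ with $|u|=d$.
\end{proposition}

\begin{proof}
Put $e_a=t^a$ for $a\geqslant0$, and let $e_a\in s^{-d}H^*$ be dual to $t^{-a-1}$ for $a<0$. These elements form a basis of $B$, with $|e_a|=ad$, and $e_a$ is paired with $e_{-a-1}$. Hence $t\,e_a=\pm c_a\,e_{a+1}$, where $c_a=\widetilde\psi(se_1\otimes se_a\otimes se_{-a-2})$. Up to sign, $c_a$ is the coefficient
\begin{itemize}
\item of $t^{a+1}$ in $\mu(t,t^a)$, if $a\geqslant0$;
\item of $1\otimes1$ in $\alpha(t)$, if $a=-1$;
\item of $t^{-a-1}$ in $\mu(t^{-a-2},t)$, if $a\leqslant-2$.
\end{itemize}
These coefficients are $1$, $c$ and $1$. So left multiplication by $t$ is a bijection $L\colon B\to B$, and the elements $u_a=L^{a-1}(t)$, for $a\in\Z$, form a basis. By associativity, $L$ and $L^{-1}$ commute with right multiplications. Therefore
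\[
u_a\,u_{a'}=L^{a-1}(t\,u_{a'})=L^{a}(u_{a'})=u_{a+a'}.\qedhere
\]
\end{proof}

\noindent We identify $B$ with $R[u,u^{-1}]$, and define $\Delta\colon B\to B\otimes B$ by
\[
\Delta(u^a)=\sum_{0\leqslant i<a}u^i\otimes u^{a-i}\quad(a\geqslant0),\qquad
\Delta(u^a)=-\sum_{a\leqslant i<0}u^i\otimes u^{a-i}\quad(a<0).
\]
Write $\Delta(x)=x'\otimes x''$, with the sum understood. Splitting the range of summation, and counting terms, we find
\begin{equation}\label{eq:leibniz}
\Delta(xy)=xy'\otimes y''+x'\otimes x''y,\qquad (u^a)'(u^a)''=a\,u^a.
\end{equation}
Define the odd map $\delta\colon W\to W\otimes W$ by $\delta(sx)=(-1)^{|x'|}sx'\otimes sx''$, and let
\[
h=\big(\delta\otimes\id^{\otimes(r-1)}\big)\circ(1+\tau+\dots+\tau^{r-1})\colon C_r\longrightarrow C_{r+1}.
\]
Thus $h$ applies $\delta$ to each letter in turn and adds the results. It preserves the internal degree.

\begin{lemma}\label{lem:homotopy}
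For $r\geqslant3$, the operator $bh+hb$ multiplies the cyclic word $su^{a_1}\otimes\dots\otimes su^{a_r}$ by $a_1+\dots+a_r$.
\end{lemma}

\begin{proof}
The terms of $bh+hb$ are of three kinds.

First, $\delta$ may act on one letter and $\mm$ on a pair of adjacent letters not containing it. Each such choice occurs once in $bh$ and once in $hb$. The two terms cancel, because $\delta$ and $\mm$ are odd.

Second, each pair $sx\otimes sy$ of adjacent letters contributes three terms in which both maps act inside the pair and involve both letters. By \eqref{eq:leibniz}, they are
\begin{align*}
\delta\,\mm(sx\otimes sy)&=(-1)^{|y'|}s(xy')\otimes sy''+(-1)^{|x''|}sx'\otimes s(x''y),\\
(\mm\otimes\id)(\id\otimes\delta)(sx\otimes sy)&=-(-1)^{|y'|}s(xy')\otimes sy'',\\
(\id\otimes\mm)(\delta\otimes\id)(sx\otimes sy)&=-(-1)^{|x''|}sx'\otimes s(x''y).
\end{align*}
Their sum is zero.

Third, $\mm$ may rejoin the two halves of a letter that $\delta$ has split. Since $\mm\,\delta(su^a)=a\,su^a$, these terms add up to $a_1+\dots+a_r$ times the word.
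\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\QQ$-algebra and $n\geqslant1$. Every $\Y$-structure on $H_*(\Omega S^n,R)$ that is compatible with $[S^n]$ is rigid and intrinsically formal. In particular, the pair $(S^n,[S^n])$ is intrinsically coformal over $R$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:criterion}. Let $\phi\in\g_H^{(w)}$ have degree $-1$, with $w\geqslant2$ and $[\psi,\phi]=0$.

If $n=1$, then $H=R[t,t^{-1}]$ is free and concentrated in degree zero. By \eqref{eq:degree}, the components of $\phi$ are maps of degree $w-1>0$. Hence $\phi=0$.

If $n\geqslant2$, Proposition~\ref{prop:double} shows that $\widetilde\phi\circ b=0$ and that $\widetilde\phi$ is supported in internal degree
\[
D=1-w-d<0,
\]
that is, on words of total exponent $D/d$. By Lemma~\ref{lem:homotopy},
\[
\frac{D}{d}\,\widetilde\phi=\widetilde\phi\circ(bh+hb)=(\widetilde\phi\circ h)\circ b.
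\]
The form $\widetilde\phi\circ h$ on $C_{w+1}$ is also supported in internal degree $D$. As $D$ is negative, it vanishes on words with all letters in $sH$. By Proposition~\ref{prop:double}(1), it equals $\widetilde\lambda$ for some $\lambda\in\g_H^{(w-1)}$ of degree zero. By Proposition~\ref{prop:double}(2), we conclude that $\phi=\big[\psi,\pm\frac{d}{D}\lambda\big]$.
\end{proof}

\end{document}
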